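# A Series Test for the Cut Times of Random Walks on Wedges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the wedges in $\mathbb Z^d$ on which simple random walk has infinitely many cut times. The answer is given by one explicit series. If it diverges, there are almost surely infinitely many cut times. If it converges, the path almost surely has only finitely many cutpoints. The main idea for the first case is to attempt cuts at ladder epochs of the height and to bound the distance lost in an attempt by its probability of success. The test depends on the shape of the cross-sections as well as on their size, so that wedges with comparable volume growth can behave differently. We also give a complete proof of a claim of Benjamini, Gurel-Gurevich and Schramm on horns in $\mathbb Z^d$, $d\ge3$.

## 1 The Setting

We consider simple random walk $(X_t)_{t\in\mathbb N_0}$, with an arbitrary starting point, on the subgraph of $\mathbb Z^d$, $d\ge 3$, induced by the *wedge*
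$$W=\bigcup_{n\ge0}L_n,\qquad L_n=\{n\}\times B_n,\qquad B_n=\prod_{i=1}^{d-1}\{1,\dots,f_i(n)\}.$$
Here $f_i:\mathbb N_0\to\mathbb N$ are arbitrary functions with increments in $\{0,1\}$. The first coordinate $H_t$ of $X_t$ is its *height*, and $T_n=\inf\{t\ge0:H_t=n\}$. For $n>H_0$, the $T_n$ are the ascending ladder epochs of $H$. We write
$$A(n)=|B_n|,\qquad F(n)=\max_if_i(n),\qquad g(n)=\frac{A(n)}{F(n)}=\min_i\prod_{l\ne i}f_l(n).$$
Thus $g$ is nondecreasing, and for $d=3$ it is the shorter side of $B_n$. Furthermore, let
$$R(n,m)=\sum_{k=n}^{m-1}\frac1{A(k)},\qquad r(n)=R(n,\infty),\qquad D(n)=A(n)r(n).$$
The walk is transient if and only if $r(0)<\infty$, a criterion going back to Lyons (1983). We assume transience throughout. It implies $g(n)\to\infty$, since $F(n)\le F(0)+n$.

A time $t$ is a *cut time* if $\{X_0,\dots,X_t\}$ and $\{X_{t+1},X_{t+2},\dots\}$ are disjoint. The *path* is the graph of all traversed edges. A vertex is a *cutpoint* if its removal from the path leaves $X_0$ in a finite component. Distinct cut times $t$ give distinct cutpoints $X_{t+1}$.

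The study of cut times goes back to Erdős and Taylor (1960). On the full lattice there are infinitely many, see Lawler (1996) and James and Peres (1996). On the other hand, James, Lyons and Peres (2008) found a transient birth-and-death chain with only finitely many. Criteria for processes on the half-line were given by Csáki, Földes and Révész (2010) and Lo, Menshikov and Wade (2022).

Benjamini, Gurel-Gurevich and Schramm (2011) constructed a graph of bounded degree on which the path has finitely many cutpoints. They outlined, without a full proof, why certain horns in $\mathbb Z^d$ should share this property, and they asked under which conditions a path has infinitely many cutpoints. A general sufficient condition is due to Halberstam and Hutchcroft (2023).

Our purpose is to answer this question completely for wedges.

## 2 An Approach in Two Steps

The decisive quantity is
$$I=\sum_{n\ge0}\frac1{D(n)\log(1+g(n))}.$$
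We prove the following dichotomy.

- If $I=\infty$, there are almost surely infinitely many cut times (Theorem 4.3).
- If $I<\infty$, there are almost surely only finitely many cutpoints, hence only finitely many cut times (Theorem 5.4).

The first step, in Section 3, is to estimate escape probabilities. The height is not a Markov chain, but we obtain a gambler's ruin bound which holds at all scales and uniformly in the starting point.

The second step treats the two cases. In Section 4 we attempt a cut at a ladder epoch. If the walk falls back, we try again beyond its running maximum. For $I=\infty$ one of these attempts must succeed. In Section 5 we show that for $I<\infty$ all sufficiently high strips are crossed at least three times, and a capacity estimate then excludes cutpoints.

Section 6 contains examples and a comparison with earlier results and methods. Round horns are treated in Section 7. The Appendix provides a fact on planar random walk.

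The letters $c,C$ denote positive constants which may depend on the graph and may change from line to line. We write $\asymp$ for two-sided bounds with such constants. For electrical networks we refer to Lyons and Peres (2016).

## 3 The escape probabilities

For a function $v$ on $W$, let $\mathcal E(v)=\sum|\nabla v|^2$, the sum being over all edges, and let $\bar v_n$ be the average of $v$ over $L_n$. Clearly
$$1\le g(n)\le A(n),\qquad A(n+1)\le CA(n),\qquad \operatorname{diam}B_n\le C\frac{A(n)}{g(n)},\tag{G1}$$
where the diameter refers to the graph distance in $B_n$.

**Proposition 3.1.** *For all $v$ and $n<m$,*
$$|\bar v_m-\bar v_n|^2\le C\,R(n,m)\,\mathcal E(v).\tag{G2}$$

*Proof.* The means of $a_1,\dots,a_l$ and of $a_1,\dots,a_{l+1}$ differ by at most $(l+1)^{-1}\sum_i|a_{i+1}-a_i|$. We pass from $L_k$ to $\{k+1\}\times B_k$ and then enlarge one side at a time. This gives
$$|\bar v_{k+1}-\bar v_k|\le \frac C{A(k)}\sum|\nabla v|,\tag{1}$$
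summed over the edges from $L_k$ to $L_{k+1}$ and those inside $L_{k+1}$. There are at most $CA(k)$ such edges. Now sum over $k$ and apply the Cauchy–Schwarz inequality. ∎

For $n<N$ let $u=u_{n,N}$ be the function $P_x(T_N<T_n)$ between $L_n$ and $L_N$, extended by $0$ below and by $1$ above. By harmonicity, the current
$$\kappa_{n,N}=\sum_{y\in B_k}\big(u(k+1,y)-u(k,y)\big),\qquad n\le k<N,\tag{2}$$
does not depend on $k$, and it equals $\mathcal E(u)$. We have
$$\frac c{R(n,N)}\le\kappa_{n,N}\le\frac1{R(n,N)},\qquad \mathcal E(u\wedge M)\le M\kappa_{n,N}\quad(0\le M\le1).\tag{3}$$
The first inequality follows from (G2). The second is Dirichlet's principle with the test function $R(n,\cdot)/R(n,N)$. For the third, use $|\nabla(u\wedge M)|^2\le\nabla(u\wedge M)\nabla u$ and sum by parts.

As $N\to\infty$, $u_{n,N}$ decreases to
$$u_n(x)=P_x(H_t>n\text{ for all }t).$$
Relations (2) and (3) remain true for $u_n$, with $N=\infty$.

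We shall use the maximum principle in the following form: a finite component of a set $\{\varphi\ge M\}$ contains a vertex at which $\varphi$ is not harmonic.

**Lemma 3.2.** *Let $a<b<e$ and $R=\min\{R(a,b),R(b,e)\}$. Let $\Gamma\subset W$ meet each of $L_a,\dots,L_e$. Then the probability that a walk started in $L_b$ reaches $L_a\cup L_e$ without visiting $\Gamma$ is at most $C/(R\sqrt{g(a)})$.*

*Proof.* Let $\varphi(x)$ be this probability for $x\in L_a\cup\dots\cup L_e$. On $L_k$ put
$$\psi=\psi(k)=\min\{1,\ R(a,k)/R,\ R(k,e)/R\},$$
and put $\psi=0$ on all other layers. The function $\psi^2\varphi$ vanishes wherever $\varphi$ is not harmonic. Summation by parts therefore gives
$$\mathcal E(\psi\varphi)=\sum_{\text{edges }xx'}\varphi(x)\varphi(x')\big(\psi(x)-\psi(x')\big)^2\le\frac2R.$$

Let $x\in L_b$ and $M=\varphi(x)>0$. The set $\{\varphi\ge M\}$ connects $x$ to $L_a$ or to $L_e$. Each layer in the corresponding half also contains a zero of $\varphi$. By (G1), the edges inside such a layer $L_k$ contribute at least $cM^2\psi(k)^2g(a)/A(k)$ to $\mathcal E(\psi\varphi)$.

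The sum of $\psi(k)^2/A(k)$ over either half is at least $c\int_0^R(s/R)^2ds$, again by (G1). Hence $cM^2g(a)R\le2/R$. ∎

So far we have used only (G1), (G2) and the monotonicity of $g$. The next result uses the order structure of the wedge.

We run the walk in continuous time. Each of the $2d$ moves is attempted at rate one and is *blocked* if it would leave the graph. If two walks use the same clocks, the coordinatewise order between them is preserved in each of these situations:

1. Both walks are on $W$.
2. The upper walk is on $W$ and the lower one on the cylinder $\mathbb Z\times B_m$, as long as the latter has height at least $m$.
3. The upper walk is on $W$, with coordinate $y_i$ ignored, and the lower one is on the wedge obtained by omitting $f_i$.

Indeed, only a move in a coordinate in which the two points agree could destroy the order. Increasing the height is never blocked, and decreasing $y_l$ is blocked exactly at $y_l=1$. At equal heights, if the upper point can decrease its height, so can the lower one. At equal $y_l$, if the lower point can increase $y_l$, so can the upper one.

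**Proposition 3.3.** *For $n<m\le N<\infty$ and $x\in L_m$,*
$$u_{n,N}(x)\ge c\,\frac{R(n,m)}{R(n,N)}.\qquad\text{Consequently,}\qquad u_n(x)\ge c\,\frac{R(n,m)}{r(n)}.$$

*Proof.* The first claim does not involve transience, and we prove it for all $d\ge1$ by induction. For $d=1$ it is the gambler's ruin formula. Let $d\ge2$ and $u=u_{n,N}$.

By comparison 1, $u$ is nondecreasing in each coordinate. So $\bar u_{k+1}$ is at least the average of $u$ over $\{k+1\}\times B_k$, and (2) and (3) give
$$\bar u_m\ge cR(n,m)/R(n,N).$$

Start a walk on $\mathbb Z\times B_m$ at $(m+F(m),1,\dots,1)$. Its coordinates are independent. At time $CF(m)^2$, with $C$ large, the law of its position in $B_m$ is at least half the uniform law. With probability at least $c$, its height has not fallen below $m$ by then. Since $u(X)$, stopped at $T_n$, is a supermartingale, comparison 2 shows that
$$u\ge c\,\bar u_m\quad\text{on }L_{m+F(m)}.$$

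Suppose first that $m-n\ge F(n)$. Then $F(m)\le2(m-n)$. As $H$ is a submartingale, it moves from $m$ to $m+F(m)$ before $n$ with probability at least $1/3$. This proves the claim in this case.

Now let $m-n<F(n)$. Choose $i$ with $f_i(n)=F(n)$ and put $k=\min\{N,n+F(n)\}$. On $[n,k]$ we have $F(n)\le f_i\le2F(n)$. So omitting $f_i$ changes the ratio $R(n,m)/R(n,k)$ by a factor of at most $2$. Comparison 3 and the induction hypothesis give
$$u_{n,k}(x)\ge cR(n,m)/R(n,k).$$
If $k<N$, we apply the strong Markov property at $T_k$ and the first case. ∎

## 4 Cuts at ladder epochs

We use the length scale
$$\rho(n)=\lceil D(n)/g(n)^2\rceil.$$
Note that $\rho(n)\le1+F(n)r(n)=o(F(n))$. Let $(\mathcal F_t)$ be the filtration of the walk.

Given integers $C_1,\rho_0$, call a level $n$ *good* if $\rho(n)\le\rho_0$ or if $g$ is constant on $[n-C_1\rho(n),n+C_1\rho(n)]$.

**Proposition 4.1.** *One can choose $C_1,\rho_0$ such that for all large good $n$, with $\rho=\rho(n)$, there are a finite stopping time $\sigma\ge T_n$, an event $O\in\mathcal F_\sigma$ and an $\mathcal F_\sigma$-measurable level $b\ge n$ with the following properties.*

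*(i) $H_t\le n+C_1\rho$ for $t\le\sigma$, and $A(n+C_1\rho)\le CA(n)$.*

*(ii) $P(O\mid\mathcal F_{T_n})\ge c$, and $H_\sigma\ge b+c\rho$ on $O$.*

*(iii) If $O$ occurs and $L_b$ is not visited after $\sigma$, there is a cut time in $[T_n,\sigma)$.*

*Proof.* If $\rho\le\rho_0$, take $\sigma=T_n+1$, $O=\{H_\sigma=n+1\}$ and $b=n$.

Otherwise $g$ is constant on the interval above. Say that $f_1$ is a largest side at its right end. By the definition of $g$, all other sides are constant on the interval, and $f_1=F$ there. This gives the bound on $A$.

Let $Y$ be the coordinate belonging to $f_1$. The pair $(H,Y)$ moves as a planar walk on $\{(h,y):1\le y\le f_1(h)\}$. Let $(n,y_0)$ be its position at $T_n$, and let $(U,V)$ be the sum of its attempted moves since then. We may assume $F(n)\ge20\rho$. The construction has three stages and uses an absolute integer constant $k_0$. We put $C_1=k_0+3$.

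*Leaving the boundary.* Let $y_0>F(n)/2$. We stop when the pair leaves
$$\{n-\rho<h<n+k_0\rho,\ y>y_0-5\rho\}.$$
Until then $H-n\ge U$ and $Y-y_0\le V$. With probability at least some absolute $c_0>0$, $V$ reaches $-5\rho$ before $U$ reaches $-\rho$. In that case the exit is not at height $n-\rho$.

Whenever $Y$ can increase, $H$ can decrease. Hence $H+Y-(n+y_0-6\rho)$ is a nonnegative supermartingale until the exit, and the exit is at height $n+k_0\rho$ with probability at most $6/k_0$. For $k_0\ge12/c_0$, the exit is therefore at $y=y_0-5\rho$ with probability at least $c_0/2$.

If $y_0\le F(n)/2$, we use the region $\{|h-n|<\rho,\ y<y_0+5\rho\}$ instead. There $H-n=U$ and $Y-y_0\ge V$, so the exit is at $y=y_0+5\rho$ with probability at least $c$.

In both cases, with probability at least $c$, we arrive before $T_{n+k_0\rho}$ at a point with $H>n-\rho$ and $5\rho\le Y\le F(n)-5\rho$.

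*Reaching a ladder epoch.* No move of $(H,Y)$ is blocked in the rectangle
$$[n-2\rho,\,n+(k_0+1)\rho]\times[3\rho,\,F(n)-3\rho].$$
By Donsker's theorem, with probability at least $c$, the height reaches $n+k_0\rho$ before it has dropped by $\rho$ and before $Y$ has changed by $\rho$. This happens at the ladder epoch $T_{n+k_0\rho}$.

*Making the cut.* Let $S$ be the walk formed by the subsequent jumps of $(H,Y)$, started at $0$. We observe it until it has made $N(\rho)$ steps, with $N(\rho)$ from Lemma A.1, or until $|S|\ge\rho$. If $\rho_0$ is large, the event of that lemma occurs with probability at least $c$. With the first index $t$ provided there, put
$$b=n+k_0\rho+\max_{k\le t}S^1_k.$$

Let $O$ be the event that all three stages succeed. Let $\sigma$ be the time at which they are completed or one of them fails, and put $b=n$ off $O$. Then (i) and (ii) hold.

For (iii), consider the time just before jump $t+1$. The past has height at most $b$. The future up to $\sigma$ has height greater than $n+k_0\rho$, and its projection avoids $S[0,t]$. So it is disjoint from the past. The future after $\sigma$ has height greater than $b$. ∎

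**Lemma 4.2.** *The sum of $1/D(n)$ over all levels that are not good is finite.*

*Proof.* For a large value $\gamma$ of $g$, let $[a,e]$ be the interval on which $g=\gamma$. A level $n\in[a,e]$ that is not good satisfies $\rho(n)\le2D(n)/\gamma^2$ and lies within $C_1\rho(n)$ of $a$ or of $e$.

If $n$ is the smallest such level near $e$, then $R(n,e+1)\le Cr(n)/\gamma^2$. Hence $r\ge r(n)/2$ on $[n,e]$, and $\sum_{k=n}^e1/D(k)\le C/\gamma^2$.

If $n$ is the largest such level near $a$, then $F\ge F(n)/2$ on $[a,n]$. Hence $D\ge D(n)/2$ there, and $\sum_{k=a}^n1/D(k)\le C/\gamma^2$. It remains to sum over the integers $\gamma$. ∎

**Theorem 4.3.** *If $I=\infty$, the walk has infinitely many cut times almost surely.*

*Proof.* Put $w(k)=1/(D(k)\log(1+g(k)))$ for good $k$, and $w(k)=0$ otherwise. By Lemma 4.2, $\sum_k w(k)=\infty$.

An *attempt* at a large good level $n$ consists in running the construction of Proposition 4.1. It fails at time $\sigma$ if $O$ does not occur, and otherwise at the first visit to $L_b$ after $\sigma$. If it never fails, it succeeds. Let $Z$ be the maximal height reached up to failure, with $Z=\infty$ in case of success.

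We condition on $\mathcal F_{T_n}$ and write $p$ for the probability of success. The main estimate is
$$E\min\Big\{1,\sum_{k=n}^Zw(k)\Big\}\le Cp.\tag{4}$$

Put $x_k=R(n,k+1)/r(n)$. On $O$ we have $R(b,H_\sigma)\ge c\rho/A(n)$. So Proposition 3.3 gives
$$p\ge c\rho/D(n)\ge c\,g(n)^{-2}.$$
In particular, $p\ge cx_k$ for $n\le k\le n+C_1\rho$.

For larger $k$, the event $\{Z\ge k\}$ means that $O$ occurs and that the walk then reaches $L_k$ before $L_b$. On this event $R(b,k)\ge cR(n,k+1)$, because
$$R(n,b)+1/A(k)\le C\rho/A(n)\le CR(b,k).$$
Proposition 3.3, applied at $T_k$, gives $p\ge cx_kP(Z\ge k)$. Altogether,
$$P(Z\ge k)\le\frac{Cp}{\max\{x_k,g(n)^{-2}\}}\qquad\text{for all }k\ge n.$$

Let $k^*$ be the first level with $r(k^*)<r(n)/2$. Then $P(Z\ge k^*)\le Cp$. For $n\le k<k^*$ we have $w(k)\le2(x_k-x_{k-1})/\log(1+g(n))$. Therefore
$$\sum_{n\le k<k^*}w(k)P(Z\ge k)\le\frac{Cp}{\log(1+g(n))}\int_0^1\frac{dx}{\max\{x,g(n)^{-2}\}}\le Cp.$$
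This proves (4).

Now start at any large good level $n_1$. If attempt $i$ fails with maximal height $Z_i$, start the next one at the first good level $n_{i+1}>Z_i$. At most one attempt succeeds. Summing (4) over the attempts that are made, we obtain
$$E\sum_i\min\Big\{1,\sum_{k=n_i}^{Z_i}w(k)\Big\}\le C.$$
If all attempts fail, the finite intervals $[n_i,Z_i]$ cover all good levels from $n_1$ on, and the sum inside the expectation is infinite. So almost surely some attempt succeeds, and there is a cut time $t\ge T_{n_1}$. As $n_1$ can be arbitrarily large, the theorem follows. ∎

## 5 The Convergent Case

In this section we assume $I<\infty$. We do not use Proposition 3.3.

It is convenient to label the layers by $s(n)=\log(r(0)/r(n))$. For real $z>0$ put
$$n(z)=\min\{n:s(n)\ge z\},\qquad L(z)=L_{n(z)},\qquad T(z)=T_{n(z)}.$$
By (G1), $s(n+1)-s(n)\le C/D(n)\asymp1/D(n+1)$. With $\gamma_j=g(n(j))$, convergence of $I$ thus implies
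$$\sum_j\frac1{\log(1+\gamma_j)}<\infty.\tag{5}$$
As $\gamma_j$ is nondecreasing, it follows that $e^j=\gamma_j^{o(1)}$.

Fix a large integer $j$ and put $K=\lfloor\gamma_j^{1/20}\rfloor$ and $\delta=\delta_j=1/K$. For $z\in[j,j+4]$ we have $r(n(z))\asymp e^{-j}$ and $0\le s(n(z))-z\le Ce^j/\gamma_j$. Hence, for $z,z'$ in this range,
$$R(n(z),n(z'))\asymp e^{-j}(z'-z)\qquad\text{if }z'-z\ge\delta^3.\tag{6}$$

The *window* $[z,z']$ consists of the layers from $L(z)$ to $L(z')$. Its *middle layer* is $L((z+z')/2)$. For $z'-z\ge\delta^2$, the bound of Lemma 3.2 is at most $Ce^j\delta^{8}\le\delta^7$. Thus:

**(H)** *If $\Gamma$ meets every layer of such a window, a walk started in the middle layer reaches an end of the window without visiting $\Gamma$ with probability at most $\delta^7$.*

**Proposition 5.1.** *Let $j\le z$, $z+\delta^2\le z'\le z''\le j+3$ and $x\in L(z')$. Then*
$$P_x(T(z)=\infty)\asymp z'-z,\qquad P_x(T(z'')<T(z))\asymp\frac{z'-z}{z''-z}.$$

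*Proof.* Write $n=n(z)$, $u=u_n$ and $M=u(x)$.

The set $\{u\ge M\}$ connects $x$ to infinity. By (H), $u\ge M/2$ on the middle layer of $[z',z'+\delta^2]$. We apply (G2) to $u\wedge M$ between this layer and $L_n$. With (3) and (6), this gives $M^2\le C(z'-z)M$.

The set $\{u\le M\}$ connects $x$ to $L_n$. Otherwise the walk would have to pass a vertex with $u>M$ before hitting $L_n$, and we would get $1-u(x)<1-M$. By (H), $u\le M+\delta^7$ on the middle layer $L_k$ of $[z,z']$. Hence $u\le(M+\delta^7)u_{n,k}$ up to height $k$. By (2) and (3),
$$\frac c{r(n)}\le\kappa_{n,\infty}\le(M+\delta^7)\kappa_{n,k}\le\frac{M+\delta^7}{R(n,k)}.$$
So $M\ge c(z'-z)$. The second assertion follows from the first by stopping $u(X)$ at $T(z)\wedge T(z'')$. ∎

Put $z_i=j+i\delta$. An *upcrossing* of a window is a piece of the walk from its lowest to its highest layer that visits neither of them in between.

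**Lemma 5.2.** *With probability at least $1-C\delta^4$, for each $0\le i\le K+5$ any two upcrossings of $[z_i,z_{i+1}]$ have a common vertex.*

*Proof.* Fix $i$. Let $\sigma_1$ be the first visit to the middle layer. Let $\sigma_{k+1}$ be the first such visit after a return to $L(z_i)$ following $\sigma_k$. By Proposition 5.1, $P(\sigma_k<\infty)\le(1-c\delta)^{k-1}$.

Every upcrossing contains some $\sigma_k$. At that time at most $k-1$ upcrossings are complete, and each of them meets all layers of the window. By (H), two disjoint upcrossings exist with probability at most
$$\sum_k(k-1)(1-c\delta)^{k-1}\delta^7\le C\delta^5.$$
Now sum over $i$. ∎

The first *passage* through the strip $[z_i,z_{i+6}]$ runs from $T(z_i)$ to $T(z_{i+6})$. Each further passage begins at the next visit to $L(z_i)$ and ends at the following visit to $L(z_{i+6})$.

**Lemma 5.3.** *With probability at least $1-C/\log K$, each strip $[z_i,z_{i+6}]$, $0\le i\le K$, has at least three passages.*

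*Proof.* We first adapt an argument of James, Lyons and Peres (2008). Put $\Delta=\sqrt\delta$, $k=\lceil1/\Delta\rceil$ and $y_l=j+l\Delta$. For $0\le l\le2k$, let $E_l$ be the event that $L(y_l)$ is not visited after $T(y_{l+2})$. Then $P(E_l)\le C\Delta$.

Let $E'_l$ be the event that, for each $h<l$, the layer $L(y_h)$ is visited between $T(y_{h+2})$ and $T(y_{l+2})$. This event is determined at time $T(y_{l+2})$. Moreover, $E'_l\cap E_l$ says that $l$ is the least index for which $E_l$ occurs. For $l\le m\le2k$, Proposition 5.1 gives
$$P(E'_l\cap E_l)\le C\Delta P(E'_l),\qquad P(E'_l\cap E_l\cap E_m)\ge\frac{c\Delta}{m-l+2}P(E'_l).$$
For the second bound, let the walk reach $L(y_{m+2})$ before $L(y_l)$ and then avoid $L(y_m)$ forever. It follows that
$$C\ge\sum_{m\le2k}P(E_m)\ge\sum_{l\le k}\sum_{m=l}^{l+k}P(E'_l\cap E_l\cap E_m)\ge c\log k\cdot P\Big(\bigcup_{l\le k}E_l\Big).$$
So, outside an event of probability at most $C/\log K$, the walk visits $L(z)$ after $T(z+\Delta)$ for every $z\in[j,j+1]$.

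Suppose that this holds for $z=z_i$, but that the strip has at most two passages. Then after the first passage the walk reaches $L(z_i+\Delta)$ before $L(z_i)$, and after the second it never returns to $L(z_i)$. This has probability at most $C(\delta/\Delta)\delta$. The sum over $i$ is at most $C\sqrt\delta$. ∎

**Theorem 5.4.** *If $I<\infty$, the path has only finitely many cutpoints almost surely.*

*Proof.* Fix $0\le i\le K$. Write $L^l=L(z_{i+l})$ and $\varepsilon=\delta e^{-j}$. Suppose that the events of Lemmas 5.2 and 5.3 occur and that a vertex $v$ of the window $[z_{i+2},z_{i+3}]$ is a cutpoint. Let $\mathcal C$ be the finite component of $X_0$ in the path without $v$.

The first upcrossing of $[z_i,z_{i+1}]$ lies in $\mathcal C$, hence all of them do. The last upcrossing of $[z_{i+4},z_{i+5}]$ is joined to infinity above $v$, hence none of the upcrossings of that window meets $\mathcal C$. Consequently:

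- $v$ is visited before $T(z_{i+5})$.
- Every passage through the strip visits $v$.
- After its last visit to $v$, each passage avoids $\mathcal C$. In particular, it avoids all vertices visited before the first visit of the walk to $v$.

We condition on the walk up to $T(z_{i+5})$. Let $v_0,v_1,\dots,v_p$ be its vertices in the order of first visit, and put
$$\Gamma_k=\{v_0,\dots,v_{k-1}\},\qquad \beta_k=P_{v_k}(\text{the walk reaches }L^6\text{ before }\Gamma_k).$$
We need two estimates.

First, let $h_k(x)$ be the probability of hitting $\Gamma_k$ before $L^6$ from $x$. The function $h_{k+1}-h_k$ vanishes on $\Gamma_k$ and from $L^6$ on, so it is $\mathcal E$-orthogonal to $h_k$. It equals $\beta_k$ at $v_k$, and $v_k$ has a neighbour in $\Gamma_k$. Thus $\mathcal E(h_{k+1})-\mathcal E(h_k)\ge\beta_k^2$. Since no $v_k$ lies above $L^5$, Dirichlet's principle, (3) and (6) give
$$\sum_{k=1}^p\beta_k^2\le\mathcal E(h_{p+1})\le C/\varepsilon.\tag{7}$$

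Second, let $G(x,v)$ be the expected number of visits to $v$ before $L^6$. For $x\in L^0$ and $v$ in the window $[z_{i+2},z_{i+3}]$, we claim that
$$G(x,v)\le C\varepsilon.\tag{8}$$
Indeed, $\varphi=G(\cdot,v)/\deg v$ is the voltage of the unit current from $v$ to $L^6$. With $M=\varphi(x)$, summation by parts gives $\mathcal E(\varphi\wedge M)\le M$. The set $\{\varphi\ge M\}$ connects $x$ to $v$, so $\varphi\ge M/2$ on $L^1$ by (H). Now (G2), applied between $L^1$ and $L^6$, gives $M^2\le C\varepsilon M$.

Let $v_k$ lie in the window $[z_{i+2},z_{i+3}]$. We decompose a passage at its last visit to $v_k$ and use (8). The probability that the passage visits $v_k$ and avoids $\Gamma_k$ after the last visit is at most $C\varepsilon\beta_k$. By the strong Markov property and (7), the second and third passages both do so for some common $k$ with probability at most
$$\sum_k(C\varepsilon\beta_k)^2\le C\delta e^{-j}.$$

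We sum over $i$ and add the bounds of the two lemmas. The window $[j+2\delta_j,\,j+1+3\delta_j]$ then contains a cutpoint with probability at most
$$C/\log\gamma_j+Ce^{-j}.$$
These windows cover all but finitely many layers, as $\delta_j$ is nonincreasing. The theorem follows from (5) and the Borel–Cantelli lemma. ∎

## 6 Examples

We take $d=3$. Only the orders of magnitude of $f_1$ and $f_2$ enter the test.

### 6.1 Square wedges

Let $f_1=f_2$. For $A(n)\asymp n(\log n)^\alpha$ with $\alpha>1$, we have $D(n)\asymp n\log n$ and $\log g(n)\asymp\log n$. So the path has finitely many cutpoints.

The transition occurs at much faster growth. For
$$A(n)\asymp n\exp\Big(\frac{\log n}{(\log\log n)^\beta}\Big),\qquad\beta>0,$$
we have $D(n)\asymp n(\log\log n)^\beta$. There are infinitely many cut times exactly when $\beta\le1$.

### 6.2 Flat wedges

Let $f_1(n)=n+1$ and $f_2(n)\asymp(\log n)^\alpha$ with $\alpha>1$. The functions $A$, $r$ and $D$ have the same orders as in the first example. But now $\log g(n)\asymp\log\log n$, so $I=\infty$ and there are infinitely many cut times. Thus volume growth and resistance alone do not decide the question.

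For $f_2(n)\asymp\log n\,(\log\log n)^\beta$ with $\beta>1$, we have $D(n)\asymp n\log n\log\log n$. Then $I<\infty$, and the path has finitely many cutpoints.

### 6.3 Comparison with other results

Csáki, Földes and Révész (2010) treat the birth-and-death chain with conductances $A(n)$. They show that it has finitely many cutpoints in their sense if $\sum1/(D(n)\log n)<\infty$, and they prove the converse under a growth restriction on $D$. For square wedges our series reduces to theirs. For flat wedges it does not, because the walk can use planar cut times that its height does not detect.

Halberstam and Hutchcroft (2023) obtain infinitely many cut times for any Markov chain whose Green function along the trajectory is $O(\Phi(t))$, provided that
$$\int_0^1\frac{du}{u\,(1\vee\log\Phi^{-1}(u))}=\infty.$$
This condition excludes logarithmic rates such as $r(n)\asymp(\log n)^{1-\alpha}$ in Subsection 6.2. Their proof compares first moments scale by scale. Our restarting scheme is closer to the use of successive candidates for points of increase, as in Burdzy (1990).

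The plan of Section 5, to produce repeated passages and show that they meet, is that of Benjamini, Gurel-Gurevich and Schramm (2011). Their layers are expanders, their height is a Markov chain, and they take a union bound over all vertices of a layer. Lemma 3.2 replaces their mixing argument. Estimate (7) replaces that union bound, which is too weak for flat wedges.

## 7 Some remarks on round horns

In Section 4 of their paper, Benjamini, Gurel-Gurevich and Schramm consider the cross-sections
$$B_n=\{y\in\mathbb Z^{d-1}:|y|\le f(n)\}.$$
They claim that the path has finitely many cutpoints for $f(n)=(n\log^\alpha n)^{1/(d-1)}$, $\alpha>1$. Their outline leaves open the escape estimates and, for $d=3$, the behaviour near the boundary. Our Section 5 uses only (G1), (G2) and the monotonicity of $g$, so it also covers this case.

**Theorem 7.1.** *Let $d\ge3$ and let $f\ge0$ be nondecreasing with bounded increments. Define $A,r,D,I$ as before, with $g=\max\{1,f\}$. If $r(0)<\infty$ and $I<\infty$, then the walk on the horn is transient and its path has finitely many cutpoints almost surely. This applies to $f(n)=(n\log^\alpha n)^{1/(d-1)}$, $\alpha>1$, with $f(0)=0$.*

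*Proof.* Condition (G1) is clear. For (G2) it suffices to prove (1) for large $k$. Write $B=B_k$, $B'=B_{k+1}$ and $f=f(k)$. Let $a$ be the mean of a function $v$ on $B'$. The mean over $B$ differs from $a$ by at most
$$|B|^{-1}\sum_{y\in B'\setminus B}|v(y)-a|.$$

Each $y\in B'\setminus B$ has a coordinate with $|y_i|\ge f/\sqrt d$. Let $J$ be the segment in direction $i$ from $y$ to the hyperplane $y_i=0$. Then
$$|v(y)-a|\le\sum_J|\nabla v|+\frac Cf\sum_J|v-a|.$$
Since $f$ has bounded increments, each vertex lies in at most $C$ of these segments. It therefore remains to show that
$$\sum_{B'}|v-a|\le Cf\sum_{B'}|\nabla v|.$$

Join two points of $B'$ by changing one coordinate at a time, beginning with those whose modulus decreases. These paths stay in $B'$, and each edge is used by at most $Cf^d$ of them. Summing over all pairs and dividing by $|B'|\ge cf^{d-1}$ gives the inequality.

Transience now follows from (3), and the proof of Theorem 5.4 applies unchanged. For the particular $f$, the terms of $I$ are of order $1/(n\log^2n)$. ∎

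**Remark 7.2.** We do not claim the converse for round horns, since Proposition 3.3 uses the order structure of a wedge.

## A Appendix: A planar cut time with a direction

Let $S=(S^1,S^2)$ be simple random walk on $\mathbb Z^2$ started at $0$. Call $t<m$ a cut time of $S[0,m]$ if $S[0,t]\cap S[t+1,m]=\emptyset$. We use the following results of Lawler (1996). There is $\zeta\in(0,1)$ such that:

- $P(S[0,m]\cap S[m+1,2m]=\emptyset)\asymp m^{-\zeta}$.
- With probability at least $c$, the walk $S[0,2m]$ has at least $cm^{1-\zeta}$ cut times.

**Lemma A.1.** *For every large $\rho$ there is $N=N(\rho)$ such that, with probability at least $c$, we have $\max_{k\le N}|S_k|<\rho$ and $S[0,N]$ has a cut time $t$ with*
$$\min_{t\le k\le N}S^1_k>0,\qquad S^1_N\ge\max_{k\le t}S^1_k+c\rho.$$

*Proof.* The expected number of cut times of $S[0,m]$ within $\eta m$ of either end is at most $C(1+\eta m)^{1-\zeta}$. By Markov's inequality there are thus $\eta,c_1>0$ such that, for large even $m$, a cut time in $[\eta m,(1-\eta)m]$ exists with probability at least $2c_1$.

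Next, almost every planar Brownian path $\omega$ has the following property. For every $t\in(0,1)$ there are $0\le s<t<s'\le1$ and $\xi\in\{\pm\omega^1,\pm\omega^2\}$ with
$$\xi(s)<\min_{[t,s']}\xi,\qquad \max_{[s,t]}\xi<\xi(s').\tag{9}$$
To see this, recall that linear Brownian motion almost surely takes distinct values at distinct local minima, and likewise at local maxima. These times are countable, and a fixed time is almost surely not among them; see Mörters and Peres (2010), Chapter 2. By independence, the two coordinates have no common time of local extremum. So we may choose a coordinate $\xi$ that has no local extremum at $t$.

Suppose that for some $s<t<s'$ neither of the intervals $\xi([s,t])$ and $\xi([t,s'])$ contains the other. Then (9) follows after a possible change of sign, by moving $s$ to a minimum point in $[s,t]$ and $s'$ to a maximum point in $[t,s']$.

Suppose instead that all such pairs are nested. Choose $s,s'$ so that the two intervals have the same length. They then equal some $[\alpha,\beta]$ with $\alpha<\xi(t)<\beta$. Going backwards from $t$, the path reaches one endpoint first, say $\alpha$, at a time $u\in(s,t)$. Let $u'$ be the first time after $t$ at which it reaches $\beta$. Then $\xi([t,u'])$ is not contained in $\xi([u,t])$, so it contains $\alpha$. Hence $\alpha$ is the value of two distinct local minima, a contradiction. This proves (9).

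For an integer $q\ge2$, let $\mathcal O_q$ be the set of continuous paths $\omega$ with $\sup|\omega|<q$ for which the following holds: for every $t\in[\eta,1-\eta]$, both inequalities (9) are satisfied with a margin greater than $1/q$, for some $\xi$ and some multiples $s,s'$ of $1/q!$. By compactness of $[\eta,1-\eta]$, the sets $\mathcal O_q$ are open and increase to a set of full Wiener measure. By Donsker's theorem we can fix $q$ such that the rescaled walk $S_{m\,\cdot}/\sqrt m$ lies in $\mathcal O_q$ with probability at least $1-c_1$ for all large $m$.

Let $m$ be the largest multiple of $q!$ with $2q\sqrt m\le\rho$. With probability at least $c_1$, the rescaled walk lies in $\mathcal O_q$ and $S[0,m]$ has a cut time in $[\eta m,(1-\eta)m]$. The number of choices for $s$, $s'$ and the signed coordinate is bounded, so one choice works with probability at least $c$. By stationarity of the increments and the symmetries of $\mathbb Z^2$, the lemma holds with $N=(s'-s)m$. ∎
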